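\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Tiny-Moment Order of Mixed Valence Ions at Arbitrary Hybridization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that time-reversal symmetry is spontaneously broken in an
Anderson lattice whose ions fluctuate between a non-Kramers doublet and a
Kramers doublet. With one mobile electron per site, the hybridization
acquires a staggered polarization at nonzero temperature, for
{\em every} hybridization strength and {\em every} valence. At a given low
temperature the order survives all sufficiently weak short-range
perturbations that respect time reversal. The zero-temperature moment is
found in closed form. In the tetragonal lattice of URu$_2$Si$_2$ it can be
arbitrarily small, or exactly zero, while the order is complete.
\end{abstract}
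\maketitle

Uranium heavy fermion compounds can order with hardly any magnetic moment.
Neutrons detect about $10^{-2}\mu_B$ in UPt$_3$ below 5~K \cite{Aeppli}. In
URu$_2$Si$_2$ the transition at 17.5~K removes a sizable part of
$R\ln 2$, yet the accompanying moment is just as weak. That signal is now
usually assigned to inclusions of a $c$-axis antiferromagnet with wave
vector $(0,0,1)$, which becomes stable under pressure \cite{Mydosh}.

Barzykin and Gor'kov \cite{BG} attributed such behavior to a coherent
mixture of integer and half-integer spin configurations. They assumed that
this state breaks time reversal and listed its symmetry classes. The small
moment then came either from an accidental cancellation, which they found
only in hexagonal symmetry, or from a small admixture of the half-integer
configuration. A spinor hybridization is also the basis of the hastatic
order of Chandra, Coleman and Flint \cite{CCF}, developed further in
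Ref.~\cite{KF}. These works use Landau theory or the large-$N$ mean field.
Numerical support exists in the Kondo limit \cite{Hoshino,KF1d}. To our
knowledge, such order has not been proved in a model with real valence
fluctuations.

The closest rigorous result is that of Kennedy and Lieb \cite{KL}, who
proved checkerboard order in the Falicov--Kimball model at its
particle--hole symmetric point. It was extended to a neighborhood of that
point in Ref.~\cite{LM}. The Ising--Kondo lattice, proposed for
URu$_2$Si$_2$ in Ref.~\cite{Sikkema}, reduces to this model when its
transverse field vanishes \cite{Yang}, but its valence is frozen. Results
for more general correlated fermions, such as Refs.~\cite{DFF,MS}, require
strong coupling.

Here we derive the broken symmetry from an electronic Hamiltonian, without
particle--hole symmetry and without a restriction on the ratios of hopping,
hybridization and level position.

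Let the ion at site $x$ have a $5f^2$ doublet $|\alpha\rangle$ and a $5f^3$
Kramers doublet $|K\alpha\rangle$, with $\alpha=\pm$. All other states are
excluded. The ions hybridize with one conduction band:
\begin{align}
H_0={}&t\sum_{\langle xy\rangle,\alpha}
(c^\dagger_{x\alpha}c_{y\alpha}+{\rm h.c.})
-\mu\sum_{x,\alpha}c^\dagger_{x\alpha}c_{x\alpha}\nonumber\\
&+\sum_{x,\alpha}\Big[(\epsilon-\mu)|K\alpha\rangle\langle K\alpha|_x
+V\big(|K\alpha\rangle\langle\alpha|_x\,c_{x\alpha}+{\rm h.c.}\big)\Big].
\label{H0}
\end{align}
For a $5f^1$ Kramers doublet, the $c$'s are hole operators. The lattice is
either the body-centered tetragonal (bct) one, with its eight
corner-to-center bonds and $d=3$, or $\mathbb Z^d$ with $d\ge2$. We write
$\nu$ for the coordination number and $\eta_x=\pm1$ for the sublattice sign.
On the bct lattice, $\eta_x$ is the wave $(0,0,1)$. Time reversal acts as
$|\alpha\rangle\to|{-\alpha}\rangle$,
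$|K\alpha\rangle\to\alpha|K,-\alpha\rangle$,
$c_\alpha\to\alpha c_{-\alpha}$.

Equation~(\ref{H0}) is the valence fluctuation model of Ref.~\cite{CCF} with
one local channel retained. For a $\Gamma_5$ doublet and one Kramers pair of
conduction orbitals, tetragonal symmetry dictates its form. The fourfold
axis conserves $J_z$ modulo 4, and the four sums $\pm1\pm j_z$ are distinct
modulo 4 for half-integer $j_z$. Each Kramers state therefore couples to
just one pair $(|\alpha\rangle,c_\alpha)$. Inversion about the bond center
and time reversal make the hopping real and spin independent.

The amplitude $\langle\,|K\alpha\rangle\langle\alpha|\,\rangle$ of the kind
used in Ref.~\cite{BG} is odd in fermions, so it vanishes in a Gibbs state.
We use instead
\begin{equation}
\Psi_{x\alpha}=\big\langle\,|K\alpha\rangle\langle\alpha|_x\,c_{x\alpha}\big\rangle,
\qquad
s_x=\sum_\alpha\alpha\big(|\alpha\rangle\langle\alpha|
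+|K\alpha\rangle\langle K\alpha|\big)_x .
\end{equation}
Time reversal interchanges $|\Psi_{x+}|$ and $|\Psi_{x-}|$ and reverses
$s_x$. Every $s_x$ commutes with $H_0$. Writing
$|K\alpha\rangle=f^\dagger|\alpha\rangle$ with a spinless fermion $f$, we
find that $H_0$ is quadratic for each configuration $s$, with mixing term
$Vf_x^\dagger c_{x,s_x}+{\rm h.c.}$ Denote its one-particle matrix by
$h(s)-\mu$. Let $d^\dagger(u)$ create a fermion in a linear combination $u$
of the $c$ and $f$ orbitals.

We also allow perturbations that destroy this structure. Let
$H=H_0+\sum_XU_X$, where $U_X$ is Hermitian, even in fermions, invariant
under time reversal, and supported on a set $X$ whose size and diameter are
at most $r$. The strength of the perturbation is
$\lambda=\sup_x\sum_{X\ni x}\|U_X\|$. This class includes crystal field
splittings, further hopping, Coulomb and exchange terms, and a second
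hybridization channel built from neighboring conduction orbitals.

Take a finite set $\Lambda$ with connected complement, and a finite set
$\Lambda'$ containing $\Lambda$ and its neighbors. The system occupies
$\Lambda'$. We fix $s_x=\eta_x$ outside $\Lambda$ and keep the terms $U_X$
with $X\subset\Lambda$. Brackets denote the Gibbs average at $T=1/\beta$.
Define
\begin{equation}
W=\nu|t|+|\epsilon|+|V|,\qquad
\kappa=\frac{V^4t^2}{16W^5},\qquad
\zeta_\pm=\frac{\epsilon\pm\sqrt{\epsilon^2+2V^2}}{2}.
\end{equation}
Note that $\|h(s)\|\le W$ and $|\zeta_\pm|\le W$. Constants $C$ depend only
on the lattice and on $r$, and may change from line to line.

\medskip\noindent
{\bf Theorem.} {\em Let $t\ne0$, $V\ne0$ and $\epsilon$ be arbitrary real
numbers, and let $|\mu-\zeta_-|\le\kappa/2$. For every temperature
\begin{equation}
0<T\le T_0=\frac{\kappa}{C\ln(W/\kappa)}
\label{T0}
\end{equation}
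there is $\lambda_0(T)>0$, independent of the volume, such that the
following hold for $\lambda\le\lambda_0(T)$.

\noindent
{\rm (I)} At every site, $s_x\ne\eta_x$ has probability at most
$e^{-\kappa/4T}$.

\noindent
{\rm (II)} Let $\Pi_\eta$ project on the eigenvalues of $h(\eta)$ below
$\zeta_-$. For unit vectors $u,v$,}
\begin{equation}
\big|\langle d^\dagger(u)d(v)\rangle-\langle v|\Pi_\eta|u\rangle\big|
\le C\,\big(We^{-\kappa/8T}+\lambda\big)/T .
\end{equation}

\medskip
The opposite boundary condition gives the time-reversed state. Thus there
are at least two infinite-volume equilibrium states, each of which breaks
time reversal. The filled band $\Pi_\eta$ holds one fermion per site. A
particle--hole transformation gives the same result near $\mu=\zeta_+$, with
two fermions per site.

\medskip\noindent
{\em Energy of a wrong bond.}

Let $B(s)$ be the set of bonds with $s_x=s_y$. Let
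$\mathcal E(s)=\sum_j\min(z_j-\zeta_-,0)$, where the $z_j$ are the
eigenvalues of $h(s)$. This is the ground state energy at $\mu=\zeta_-$.

\medskip\noindent
{\bf Lemma 1.} {\em On any finite part of the lattice,
$\mathcal E(s)-\mathcal E(\eta)\ge\kappa|B(s)|$.}

\medskip
The use of the sublattice sign and of convexity follows Ref.~\cite{KL}.
There the secular equation is quadratic and symmetric in the energy. Here it
is cubic, and the convexity needs a new argument.

Regard $s$ and $\eta$ as diagonal matrices, and let $\hat t$ be the hopping
matrix. Put $\delta=V^2/[2(z-\epsilon)]$ and $w=z-\delta$. Elimination of
the $f$ orbitals gives
\[
\det(z-h(s))=(z-\epsilon)^{|\Lambda'|}
\det(w-\hat t-\delta s)\det(w-\hat t+\delta s).
\]
Conjugation by $\eta$ reverses $\hat t$ in the last factor. The product is
therefore the determinant of $(z-\epsilon)[w^2-(\hat t+\delta s)^2]$, which
is the member $\theta=1$ of the family
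\begin{equation}
P_\theta(z)=(z-\epsilon)(z^2-\hat t^{\,2})-V^2z-\theta Y,\qquad
Y=\tfrac12V^2(s\hat t+\hat ts).
\label{pencil}
\end{equation}
The matrix $Y$ is supported on $B(s)$, and $\Tr Y^2=2V^4t^2|B(s)|$. The
values $\theta=1,0,-1$ correspond to the configurations $s,\eta,-s$.

Define $\mathcal E_\theta$ from the roots of $\det P_\theta$ in the same way
as $\mathcal E$. We check first that these roots are real. The points
$\zeta_\pm$ are the zeros of $w$, and there
\begin{equation}
P_\theta(\zeta_\pm)=\zeta_\mp\big[(\hat t+\theta\zeta_\pm s)^2
+(1-\theta^2)\zeta_\pm^2\big].
\end{equation}
Hence $A_\pm=\mp P_\theta(\zeta_\pm)/(\zeta_+-\zeta_-)$ is positive definite
for $|\theta|<1$. Since $\zeta_++\zeta_-=\epsilon$, partial fractions give
\begin{equation}
\frac{P_\theta(z)}{(z-\zeta_-)(z-\zeta_+)}
=z-\frac{A_-}{z-\zeta_-}-\frac{A_+}{z-\zeta_+}.
\label{schur}
\end{equation}
The right side is a Schur complement of $z-\mathcal K$, where
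\[
\mathcal K=\begin{pmatrix}0&\sqrt{A_-}&\sqrt{A_+}\\
\sqrt{A_-}&\zeta_-&0\\ \sqrt{A_+}&0&\zeta_+\end{pmatrix}
\]
is Hermitian. (In standard terms, $P_\theta$ is a hyperbolic pencil
\cite{Markus}.) Thus $\det P_\theta(z)=\det(z-\mathcal K)$ has real roots,
and the inverse of Eq.~(\ref{schur}) has simple poles with positive
semidefinite residues.

For $|\theta|<1$ no root equals $\zeta_\pm$. Summing over distinct roots, we
obtain
\begin{equation}
P_\theta(z)^{-1}=\sum_j\frac{R_j}{z-z_j},
\end{equation}
where $R_j\ge0$ for the {\em lower} roots $z_j<\zeta_-$ and the {\em upper}
roots $z_j>\zeta_+$, while $R_j\le0$ for the {\em middle} roots.
All roots lie in $[-W,W]$. Indeed, for real $|z|>W$ the matrices
$P_{\pm1}(z)$ are nonsingular and so have the sign of $z$, and $P_\theta$ is
their convex combination.

Because $P_\theta^{-1}\sim z^{-3}$ at infinity, there are two sum rules:
\begin{equation}
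\sum_jR_j=0,\qquad \sum_j(z_j-\zeta_+)(z_j-W)R_j=1 .
\label{sumrules}
\end{equation}
In the second, the middle and upper terms are negative semidefinite. The
sum $R$ of the lower residues therefore satisfies $R\ge(2W)^{-2}$.

Take a contour that encloses exactly the lower roots. Then
$\mathcal E_\theta=\oint(z-\zeta_-)\,\partial_z\ln\det P_\theta\,dz/2\pi i$.
Differentiating twice in $\theta$ and integrating by parts, we find
\begin{gather}
\mathcal E_\theta''=\oint\frac{dz}{2\pi i}\Tr\big(P_\theta^{-1}YP_\theta^{-1}Y\big)
=2\sum_{j\ {\rm lower}}\Tr\big[R_jY\,G(z_j)\,Y\big],\\
G(z)=\sum_{k\ {\rm middle,\,upper}}\frac{-R_k}{z_k-z}.\nonumber
\end{gather}
For $z<\zeta_-$, replacing $z_k$ by $\zeta_+$ can only decrease each term of
$G(z)$. For a middle root the numerator is positive and the denominator
grows. For an upper root the numerator is negative and the denominator
shrinks. The first sum rule now gives
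$G(z_j)\ge R/(\zeta_+-z_j)\ge(2W)^{-3}$, so that
\begin{equation}
\mathcal E''_\theta\ge\frac{2\Tr Y^2}{(2W)^5}=2\kappa|B(s)| .
\end{equation}
Finally, $\mathcal E_\theta$ is continuous on $[-1,1]$, and
$\mathcal E_1=\mathcal E_{-1}$ because $h(s)$ and $h(-s)$ are unitarily
equivalent. Hence $\mathcal E_1-\mathcal E_0\ge\kappa|B(s)|$, which proves
Lemma~1.

\medskip\noindent
{\em Occupation numbers from the equation of motion.}

To use Lemma~1 inside an interacting system we need a local estimate. For
any Hamiltonian $H$ of the finite system, put $\mathcal LA=[H,A]$ and
$(A,A')=\langle A^\dagger A'+A'A^\dagger\rangle$. The map $\mathcal L$ is
self-adjoint in this scalar product. The associated norm $\|\cdot\|_*$
satisfies $\|d^\dagger(u)\|_*=\|u\|$. Let $\varphi(E)=1/(1+e^{\beta E})$.

\medskip\noindent
{\bf Lemma 2.} {\em Suppose that a Hermitian matrix $k$ and a unit vector
$u$ satisfy
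$\|e^{i\tau\mathcal L}d^\dagger(u)-d^\dagger(e^{i\tau k}u)\|_*\le\varrho|\tau|$
for all real $\tau$. Then, for every unit vector $v$,}
\[
\big|\langle d^\dagger(u)d(v)\rangle-\langle v|\varphi(k)|u\rangle\big|
\le\beta\varrho/4 .
\]

In the eigenbasis of $H$ one verifies that
$\langle d^\dagger(u)d(v)\rangle=(d^\dagger(v),\varphi(\mathcal L)d^\dagger(u))$.
Insert
\[
\varphi(E)=\frac12-\frac1\beta\int_0^\infty\frac{\sin E\tau}{\sinh(\pi\tau/\beta)}\,d\tau
\]
for both $\mathcal L$ and $k$. The difference is at most
$\beta^{-1}\int_0^\infty\varrho\tau\,d\tau/\sinh(\pi\tau/\beta)=\beta\varrho/4$,
which proves Lemma~2.

\medskip\noindent
{\em Long-range order.}

We prove (I) by a Peierls argument with thick contours. Put
$\sigma_x=\eta_xs_x$, extended by $+1$ outside $\Lambda$, and let
$L=\lceil(\beta W)^2\rceil+r$. Distances are graph distances.

\smallskip\noindent
(1) {\em Contours.} Call two bonds linked if they have endpoints at most
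$2L$ apart. Split $B(s)$ into its linked components $\gamma$.

Every closed path is a sum, modulo 2, of loops of length four. For the bct
lattice this holds because it is the Cayley graph of four commuting
generators whose only further relation is that they sum to zero. The set
$B(s)$ meets each such loop in an even number of bonds, all linked to one
another. Each $\gamma$ therefore meets every closed path evenly and is the
boundary of a set $A$. Since the complement of $\Lambda$ is connected, we
can take $A\subset\Lambda$. Let $\sigma^\gamma$ equal $-1$ on $A$ and $+1$
elsewhere. Then $\sigma=\prod_\gamma\sigma^\gamma$, so $\sigma_x=-1$ implies
$x\in A$ for some $\gamma$.

Let $N$ be the set of sites within distance $L$ of the endpoints of
$\gamma$. It is connected, has $|N|\le CL^d|\gamma|$, and contains no wrong
bonds other than $\gamma$. On $N$, therefore, $\sigma$ equals one of the two
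configurations $\omega=\pm\sigma^\gamma$. Fix such an $\omega$, compatible
with the boundary condition, and let $\Pi_\omega$ project on it. The healed
configuration $\bar\omega=\omega\sigma^\gamma$ is constant on $N$ and is also
compatible with the boundary condition.

\smallskip\noindent
(2) {\em Free electrons.} Let $\Omega(\sigma)$ be the grand potential of
$H_0$ in a fixed configuration. Interchange $c_+$ and $c_-$ on $A$. This
turns $h(\eta\sigma^\gamma)$ into $h(\eta)$ plus a sum over the bonds of
$\gamma$, each term having one positive and one negative eigenvalue. The two
eigenvalue counting functions thus differ by at most $|\gamma|$. The
function
\[
-T\ln\big(1+e^{-\beta(z-\mu)}\big)-\min(z-\zeta_-,0)
\]
has total variation at most $2T\ln2+|\mu-\zeta_-|$. Lemma~1 then gives
\begin{equation}
\Omega(\sigma^\gamma)-\Omega(1)\ge(\kappa/2-2T\ln2)\,|\gamma| .
\label{free}
\end{equation}

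\noindent
(3) {\em The distant surroundings.} Let $H'$ be $H$ without the terms $U_X$
that meet $N$. It conserves $s_x$ for $x\in N$. Multiply the hopping on
$\gamma$ by $\theta\in[0,1]$, and let $Z_\omega(\theta)$ be the partition
function of the resulting Hamiltonian in the sector $\omega$. We compare it
with the free system in the configuration $\pm\sigma^\gamma$ on all of
$\Lambda'$, with the same hopping. Call its one-particle matrix $k$,
including $-\mu$. Then $\|k\|\le2W$.

If $u$ is an orbital at an endpoint of $\gamma$, then
$\mathcal L^nd^\dagger(u)=d^\dagger(k^nu)$ for $n\le L$, because the two
Hamiltonians agree on $N$. Taylor's formula and the spectral theorem give
\[
\|e^{i\tau\mathcal L}d^\dagger(u)-d^\dagger(e^{i\tau k}u)\|_*
\le2\min\Big\{1,\frac{(2W|\tau|)^L}{L!}\Big\}\le\frac{4eW}{L}|\tau| .
\]
By Lemma~2, each of the $4|\gamma|$ hopping averages on $\gamma$ differs
from its free value by at most $e\beta W/L$. Their sum, multiplied by $t$,
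is $-T\partial_\theta\ln Z_\omega(\theta)$. The same reasoning applies to
$\bar\omega$.

At $\theta=0$ nothing connects $A$ with its complement, since a set $X$
meeting both would meet $N$. The trace factorizes, and time reversal applied
to $A$ alone shows that $Z_\omega(0)=Z_{\bar\omega}(0)$. The two free systems
agree at $\theta=0$ for the same reason. Integration over $\theta$ thus
reproduces the left side of Eq.~(\ref{free}) with an error at most
$8e|t|\beta W|\gamma|/L\le6T|\gamma|$. Writing $Z_\omega=Z_\omega(1)$, we
have
\begin{equation}
Z_\omega/Z_{\bar\omega}\le e^{-(\beta\kappa/2-8)|\gamma|}.
\label{ratio}
\end{equation}

\noindent
(4) {\em The perturbation near the contour.} The norms of the terms in
$H-H'$ sum to at most $\lambda|N|$. Hence
$\Tr e^{-\beta H}\ge e^{-\beta\lambda|N|}Z_{\bar\omega}$.

Reversing one $s_x$ in $N$ changes the sector Hamiltonian of $H'$ by an
operator of norm $\sqrt2|V|$. It therefore changes the sector partition
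function by a factor at most $e^{2\beta|V|}$. Expand
$\Tr\Pi_\omega e^{-\beta H}$ in the Dyson series in $H-H'$. In the term with
$U_{X_1},\dots,U_{X_n}$, the intermediate configurations on $N$ differ from
$\omega$ only on $X_1\cup\dots\cup X_n$, which has at most $rn$ sites. Every
exponential may thus be multiplied by the projector $\Pi$ on those
configurations, and
\[
\Tr\Pi e^{-\beta H'}\le b^nZ_\omega,\qquad b=\big(2e^{2\beta|V|}\big)^r .
\]
H\"older's inequality for traces bounds the integrand by
$b^nZ_\omega\prod_i\|U_{X_i}\|$. Summing the series gives
$\Tr\Pi_\omega e^{-\beta H}\le e^{\beta\lambda b|N|}Z_\omega$.

Choose $\lambda_0=T/[CL^d(1+b)]$, so that $\beta\lambda(1+b)|N|\le|\gamma|$.
With Eq.~(\ref{ratio}) this yields
\begin{equation}
\langle\Pi_\omega\rangle\le e^{-(\beta\kappa/2-9)|\gamma|}.
\end{equation}

\noindent
(5) {\em Summation.} A contour of $n$ bonds has diameter at most $n(2L+1)$.
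If $x\in A$, the contour crosses a fixed straight line of bonds on both
sides of $x$. It then contains one of the first $n(2L+1)$ bonds of a fixed
ray from $x$. Each bond is linked to at most $CL^d$ others, so the usual
count of connected sets gives at most $(CL^{d+1})^n$ such contours. The
probability that $\sigma_x=-1$ is therefore at most
\[
2\sum_{n\ge1}\big(CL^{d+1}e^{9-\beta\kappa/2}\big)^n .
\]
Since $\ln L\le2\ln(\beta\kappa)+2\ln(W/\kappa)+C$ and $W/\kappa\ge256$,
this is at most $e^{-\beta\kappa/4}$ whenever
$\beta\kappa\ge C\ln(W/\kappa)$. This proves (I).

\smallskip
To prove (II), use the full Hamiltonian $H$ and $k=h(\eta)-\mu$. Let $Q_x$
project on $s_x\ne\eta_x$, and let $u_x$ be the part of $u$ on site $x$.
Then
\[
\mathcal Ld^\dagger(u)-d^\dagger(ku)
=\sum_xQ_x\,d^\dagger(\Delta_xu_x)+\sum_x\sum_{X\ni x}[U_X,d^\dagger(u_x)],
\]
where $\Delta_x$ is the on-site change of $h$ on reversing $s_x$, and
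$\|\Delta_x\|=\sqrt2|V|$. The terms of the first sum are orthogonal in the
scalar product of Lemma~2. Those of the second are odd in fermions, and so
are orthogonal when their sites are more than $2r$ apart. By (I), the norm
$\|\cdot\|_*$ of the right side is at most $\varrho\|u\|$, with
$\varrho=C(|V|e^{-\beta\kappa/8}+\lambda)$. Duhamel's formula now gives the
hypothesis of Lemma~2.

It remains to replace $\varphi(k)$ by $\Pi_\eta$. For an eigenvalue $\xi$ of
$\hat t$, the corresponding eigenvalue of $P_0(z)$ is
$z(z^2-\epsilon z-V^2)+\xi^2(\epsilon-z)$. It is positive on the interval
\begin{equation}
\tfrac12\big(\epsilon-\sqrt{\epsilon^2+4V^2}\big)<z<\min(0,\epsilon).
\label{gap}
\end{equation}
This interval contains $\zeta_-$, at a distance at least $V^2/4W\ge4\kappa$
from both ends. Hence $\|\varphi(k)-\Pi_\eta\|\le e^{-3\beta\kappa}$, and the
proof of the Theorem is complete.

\medskip\noindent
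{\em The ordered moment.}

Set $\lambda=0$, take the infinite-volume limit, and let $T\to0$. By (I) and
(II), the configuration becomes $s=\eta$ and the lower band is filled. In
the basis $f_x,\ c_{x,\eta_x},\ c_{x,-\eta_x}$, the matrix $h(\eta)$ is
translation invariant. Its block at band energy $\xi$ is
\[
\begin{pmatrix}\epsilon&V&0\\V&0&\xi\\0&\xi&0\end{pmatrix}.
\]
The lowest eigenvalue $E(\xi)<\min(0,\epsilon)$ solves
$E=V^2/(E-\epsilon)+\xi^2/E$, and its eigenvector is
$(V/(E-\epsilon),\,1,\,\xi/E)$. Let $g$ be the inverse squared norm of this
vector, and let $\rho(\xi)$ be the normalized bare density of states. The
weight $n$ of the Kramers doublet, the staggered conduction polarization
$p$, and the hybridization are
\begin{gather}
n=\int\frac{V^2g\,\rho\,d\xi}{(E-\epsilon)^2},\qquad
p=\int\frac{V^2g\,\rho\,d\xi}{E(E-\epsilon)},\nonumber\\
\Psi_{x,\eta_x}=\int\frac{Vg\,\rho\,d\xi}{E-\epsilon}\ne0,\qquad
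\Psi_{x,-\eta_x}=0 .
\label{exact}
\end{gather}
The last equality follows from
$|\Psi_{x,-\eta_x}|\le\langle Q_x\rangle^{1/2}$. The hybridization is thus
fully polarized, and its polarization alternates between the sublattices.

Let $\alpha m_0$, $\alpha m_1$ and $\alpha m_c$ be the $c$-axis moments of
$|\alpha\rangle$, $|K\alpha\rangle$ and $c_\alpha$. The staggered moment is
\begin{equation}
m=m_0(1-n)+m_1n+m_c\,p .
\label{moment}
\end{equation}
For $\epsilon>0$ we have $|E|>|\xi|$ and $V^2/[E(E-\epsilon)]=1-\xi^2/E^2$.
It follows that
\begin{equation}
n\le V^2/\epsilon^2,\qquad
0<p\le\int\min\Big(1,\frac{V^2}{\epsilon|\xi|}\Big)\rho\,d\xi .
\label{bounds}
\end{equation}
Both tend to zero as $\epsilon\to+\infty$. As $\epsilon\to-\infty$, the $f$
component of the eigenvector diverges, so $n\to1$ and $p\to0$. The Theorem
therefore covers every valence $0<n<1$. A small moment arises in two ways,
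listed in Table~\ref{table}.

\smallskip\noindent
(a) {\em Small admixture.} Suppose that $m_0=0$. This holds for the
$\Gamma_5$ doublet $\frac12|{\pm3}\rangle+\frac{\sqrt3}{2}|{\mp1}\rangle$.
On the bct lattice, $\xi=8t\cos k_1\cos k_2\cos k_3$ with independent uniform
angles. Put $D=8|t|$ and $j=V^2/\epsilon D$, with $0<j\le1$. The probability
that $|\cos k|<j$ is at most $j$, and the remaining angles contribute at
most $\ln(2/j)$ to the mean of $1/|\cos k|$. Equation~(\ref{bounds}) gives
\begin{equation}
|m|\le|m_1|\,V^2/\epsilon^2+|m_c|\,j\,\big[3+\ln^3(2/j)\big].
\end{equation}
At fixed $\epsilon/D>0$ and $V\to0$, Eq.~(\ref{T0}) makes $T_0/D$ of order
$j^2/\ln(1/j)$. Consequently
\begin{equation}
m=O\big(\sqrt{T_0/D}\,\ln^{7/2}(D/T_0)\big).
\end{equation}
The moment is small whenever the scale $T_0$ is small compared with the
bandwidth, although $s_x$ is saturated.

\smallskip\noindent
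(b) {\em Exact cancellation.} The moment (\ref{moment}) is continuous in
$\epsilon$. It runs from $m_1$ at $\epsilon=-\infty$ to $m_0$ at
$\epsilon=+\infty$. If $m_0m_1<0$, then for any $t,V\ne0$ it vanishes at some
finite $\epsilon_*$, where $\Psi_{x,\eta_x}\ne0$. An example is the $5f^2$
doublet $|J_z=\pm1\rangle$ with the $5f^1$ doublet $|J_z=\mp3/2\rangle$,
connected by an electron with $j_z=\pm5/2$. Their values of $g_JJ_z$ are
$\pm4/5$ and $\mp9/7$, and the opposite signs persist for all nearby wave
functions. Reference~\cite{BG} sought a cancellation within one
configuration and found none in tetragonal symmetry. The present one occurs
between the configurations.

\smallskip
In both cases the entropy removed by the order is not tied to the moment.
For $T\gg|V|$, the single-flip bound of step (4) shows that each $s_x$ is
nearly unbiased given all the others. These variables then carry nearly
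$\ln2$ per site. By (I), their entropy is exponentially small in $\kappa/T$
below $T_0$.

We now turn to the singlet--singlet scheme of Ref.~\cite{BG}. Take two real
singlets $|1\rangle,|2\rangle$ whose product transforms as $J_z$, and form
$|\pm\rangle=(|1\rangle\pm i|2\rangle)/\sqrt2$. The symmetry-allowed on-site
mixing is $\sum_\alpha|K\alpha\rangle(V_1\langle1|-i\alpha
V_2\langle2|)c_\alpha+{\rm h.c.}$, with real $V_1,V_2$. This is
Eq.~(\ref{H0}) if $V_1=V_2$ and the singlets are degenerate. Their splitting
and $V_1-V_2$ are admissible perturbations, so the Theorem proves order on
an open set of parameters of this scheme. For $|1\rangle=|J_z=0\rangle$ and
$|2\rangle\propto|4\rangle-|{-4}\rangle$ one has $m_0=0$, which is case (a).
The primary order is the {\em imaginary} matrix element between the
singlets. The real one proposed in Ref.~\cite{BG} is even under time
reversal and cannot couple linearly to a moment.

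Some limits of the result should be stated. The ordered state has the gap
(\ref{gap}) and a commensurate filling, whereas the uranium compounds are
metals. The hybridization is polarized along the $c$ axis. We do not prove
the basal-plane order of Ref.~\cite{CCF}, and we do not identify our state
with the hidden order of URu$_2$Si$_2$. The lattice of UPt$_3$ is not
bipartite and is not covered. The temperature $T_0$ is only a lower bound on
the ordering temperature, and our $\lambda_0(T)$ tends to zero with $T$.

In summary, a mixed valence lattice with tetragonal symmetry breaks time
reversal at low temperature for all values of the hybridization and of the
valence. The order is stable against weak interactions. Its moment is given
by Eqs.~(\ref{exact}) and (\ref{moment}), and can be made small by a small
admixture or cancelled exactly between the two configurations.

\begin{table}
\caption{Zero-temperature valence and staggered moment of
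Eq.~(\ref{H0}) on the bct lattice. For all finite $\epsilon$ and
$t,V\ne0$, one has $s_x=\eta_x$ and only $\Psi_{x,\eta_x}$ is nonzero.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
Regime & Kramers weight $n$ & Moment $m$\\
\hline
$\epsilon\to+\infty$ & $\to0$ & $\to m_0$\\
$\epsilon\to-\infty$ & $\to1$ & $\to m_1$\\
(a) $m_0=0$, $\epsilon>0$, $V\to0$ & $\le V^2/\epsilon^2$ & $O(j\ln^3(1/j))$\\
(b) $m_0m_1<0$, $\epsilon=\epsilon_*$ & $0<n<1$ & $0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
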